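# Removing the square root in Gamma approximation on the Poisson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bound for the Gamma approximation of a multiple Poisson integral is the square root of a moment defect plus the square root of a fourth-order jump term. We show that, in every fixed chaos and in the same metric, both square roots can be deleted, and that the resulting exponents are optimal. We also double the known exponent in Wasserstein distance, improve the bounds for general Poisson functionals, and find the exact rate of Gamma approximation on Gaussian Wiener chaoses of every order.

## 1. Introduction

Let $\eta$ be a Poisson measure on a Polish space with non-atomic $\sigma$-finite control $\mu$. We write $I_k$ for the multiple integral, $\mathcal W_k$ for the $k$th chaos and $J_k$ for the projection onto it. The add-one cost operator is $D$, and $L^{-1}$ is the pseudo-inverse of the Ornstein–Uhlenbeck generator.

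Fix $\nu>0$ and put $\alpha=\nu/2$. Let $\gamma$ be Gamma distributed with shape $\alpha$ and rate 1, and let $G_\nu=2\gamma-\nu$. Put
$$d_k(X,Y)=\sup\{|Eh(X)-Eh(Y)|:\ \|h^{(j)}\|_\infty\le1,\ 1\le j\le k\}.$$
Then $d_3\le d_2\le d_1$, and $d_1$ is the Wasserstein distance. By mollification, test functions may be assumed smooth.

For a centred $H\in\operatorname{dom}D$, let
$$A_1=E\big|2(H+\nu)-\langle DH,-DL^{-1}H\rangle\big|,\qquad A_2=E\int|D_zH|^2|D_zL^{-1}H|\,\mu(dz).$$
For $F=I_q(f)\in L^4$, with $f$ symmetric, moments $m_j$ and cumulants $\kappa_j$, let
$$\Delta=\kappa_4-12\kappa_3+24\kappa_2,\qquad \rho=E\int(D_zF)^4\mu(dz),\qquad \Theta=|m_2-2\nu|+|\Delta|+\rho .$$
If $m_2=2\nu$, then $\Delta=m_4-12m_3-12\nu^2+48\nu$ is the usual Gamma moment defect.

The contraction $f\star_r^\ell f$ identifies $r$ variables and integrates $\ell$ of them. We write $\otimes_r=\star_r^r$, and a tilde denotes symmetrization. Let $\varepsilon=\varepsilon(f)$ be the largest of the norms
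$$\|f\star_r^\ell f\|\ \ (0\le \ell<r\le q),\qquad \|f\otimes_sf\|\ \ (0<s<q,\ s\ne q/2),\qquad \|f\tilde\otimes_{q/2}f-c_qf\|,$$
where $c_q=4/\big((q/2)!\binom q{q/2}^2\big)$. For odd $q$, the last norm is replaced by $\|f\|$.

### Previous results

Peccati and Thäle [PT, Theorem 2.1] bounded $d_3(H,G_\nu)$ by a variant of $A_1$, the term $A_2$ and a boundary term. For even $q$ they deduced a $d_3$ bound of order $|m_2-2\nu|+\varepsilon+\varepsilon^{1/2}$ [PT, Theorem 2.6].

Döbler and Peccati [DP1] proved $d_2(H,G_\nu)\le C_\nu(A_1+A_2)$. By smoothing, this gives a Wasserstein bound of order $(A_1+A_2)^{1/2}$.

After partial results of Fissler and Thäle [FT], Döbler and Peccati [DP2, Theorem 1.7] proved, for $m_2=2\nu$,
$$d_2(F,G_\nu)\le C_1(\nu)\sqrt{|\Delta|}+C_2(\nu)\sqrt{\rho/q}.\tag{1.1}$$
Milesis and Zheng [MZ] recently extended (1.1) to all $F\in\mathcal W_q\cap L^4$ and showed that $\rho$ cannot be omitted. To my knowledge (1.1) is the best available bound. In Wasserstein distance it gives the order $\Theta^{1/4}$.

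On Gaussian chaoses the general bound is $d_1\le C\sqrt\Delta$ [NP2, DP1]. Azmoodeh, Eichelsbacher and Knichel [AEK] asked for the optimal rate and found it in the second chaos: $d_2\asymp\max(|\kappa_3-8\nu|,|\kappa_4-48\nu|)$.

### New results

Unless stated otherwise, the constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $q$ and $\nu$.

**Theorem 1.** For every $q\ge1$ and every $F=I_q(f)\in L^4$,
$$d_2(F,G_\nu)\le C\,\Theta,\qquad d_1(F,G_\nu)\le C\sqrt\Theta .$$
Moreover,
$$|\Delta|+\rho\ \asymp\ \varepsilon^2\ \asymp\ \operatorname{Var}\big(q^{-1}\|DF\|^2-2F\big)+\rho.\tag{1.2}$$

Thus both square roots in (1.1) can be deleted, and $\varepsilon^{1/2}$ in the bound of [PT] becomes $\varepsilon^2$. The proof uses the following rigidity theorem.

**Theorem 2.** There is $c_0=c_0(q,\nu)\in(0,1]$ with the following property. If $F\in\mathcal W_q\cap L^4$ and $\Theta\le c_0$, then $q$ is even, $\nu$ is an integer, and there are orthonormal $X_1,\dots,X_\nu\in\mathcal W_{q/2}\cap L^4$ such that
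$$E\Big(F-\sum_{i=1}^\nu(X_i^2-1)\Big)^2+\sum_{i=1}^\nu\rho(X_i)+|m_3-8\nu|\le C\Theta .$$

The new content here is the estimate. The parity obstruction is in [MZ], and qualitative structure theorems for limits of Gaussian chaoses are in [HMP, As].

**Theorem 3 (general functionals).**

(a) If $H\in\operatorname{dom}D$ is centred, then
$$d_1(H,G_\nu)\le C_\nu\big(A_1+A_2+A_2^{(\nu+2)/(\nu+4)}\big).$$

(b) If $H\in L^2$ is centred and $J_qH\in L^4$, then
$$d_2(H,G_\nu)\le C\Big(\Theta(J_qH)+\sum_{0<k<2q,\ k\ne q}E(J_kH)^2\Big)+E\Big|\sum_{k\ge2q}J_kH\Big|.$$

For example, the Poissonized geometric $U$-statistics of [PT, Theorem 2.17] have the form $H_n=\sum_{j=2}^kn^{1-j}I_j(h_j)$. Here the control is $n\mu$, and $h_2=\sum_{i\le\nu}e_i\otimes e_i$ with orthonormal $e_i\in L^4(\mu)$. We have $E(J_jH_n)^2=O(n^{2-j})$, and $\Theta(J_2H_n)=O(1/n)$ by (1.2). So (b) gives $d_2(H_n,G_\nu)=O(1/n)$, with a constant depending on the kernel. The bound in [PT] is $O(n^{-1/4})$ in $d_3$. (For classical chi-square statistics the rate $1/n$ is known; see [GPR].)

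**Theorem 4 (Gaussian chaos).** If $F$ lies in the $q$th Wiener chaos of an isonormal Gaussian process and $EF^2=2\nu$, then
$$c\,\Delta\le d_3(F,G_\nu)\le d_2(F,G_\nu)\le C\,\Delta .$$

**Proposition 5 (sharpness).** Let $\mu$ be infinite, $q$ even and $\nu$ an integer. Consider $F\in\mathcal W_q\cap L^4$ with $m_2=2\nu$.

(a) Neither $d_3(F,G_\nu)\le C|\Delta|+o(\rho)$ nor $d_3(F,G_\nu)\le o(|\Delta|)+C\rho$ holds as $\Theta\to0$.

(b) For $q=2$ and $\nu=1$, the bound $d_1(F,G_\nu)=o(\sqrt\Theta)$ fails.

Our constants, unlike those in (1.1), depend on $q$. We do not claim that the exponent in Theorem 3(a) is optimal. No general lower bound by $\Theta$ holds on the Poisson space, because Gamma limits can occur without $\rho\to0$ [MZ].

## 2. Preliminaries

### The jump measure

Define a symmetric measure $\mathbb M$ on pairs of configurations by
$$\mathbb M[\Psi]=\tfrac12E\int\big(\Psi(\eta,\eta+\delta_z)+\Psi(\eta+\delta_z,\eta)\big)\mu(dz).$$
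Under $\mathbb M$, a functional $A$ is evaluated at the first configuration and $A^*$ at the second. Put $\nabla A=A^*-A$ and $\bar A=(A+A^*)/2$. Then $\rho(A)=\mathbb M[(\nabla A)^4]$, and
$$\nabla(AB)=\bar A\,\nabla B+\bar B\,\nabla A,\qquad \overline{AB}=\bar A\bar B+\tfrac14\nabla A\,\nabla B.$$

We use three standard facts; see [La] and [PT, Section 3]. First, $A\in L^2$ lies in $\operatorname{dom}D$ if and only if $\mathbb M[(\nabla A)^2]<\infty$, and then
$$kE[UA]=\mathbb M[\nabla U\,\nabla A]\qquad(U\in\mathcal W_k).\tag{2.1}$$

Second, let
$$\Gamma(A)=\tfrac12\int(D_zA)^2\mu(dz)+\tfrac12\int\big(A(\eta)-A(\eta-\delta_z)\big)^2\eta(dz).$$
By Mecke's formula, almost sure identities hold $\mathbb M$-a.e., and
$$E[B\,\Gamma(A)]=\mathbb M[B(\nabla A)^2]=\mathbb M[\bar B(\nabla A)^2]\tag{2.2}$$
whenever $B\ge0$ or $B\,\Gamma(A)\in L^1$.

Third, if all contractions of $f$ are square integrable, then
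$$I_q(f)^2=\sum_{r=0}^q\sum_{\ell=0}^r r!\binom qr^2\binom r\ell I_{2q-r-\ell}(f\star_r^\ell f).\tag{2.3}$$

For $0\le j\le q$ put $N_j(f)=\int\|f(\mathbf z,\cdot)\|^4\mu^j(d\mathbf z)=\|f\star_q^{q-j}f\|^2$. By Cauchy–Schwarz,
$$\|f\star_r^\ell f\|^2\le\big\||f|\star_r^\ell|f|\big\|^2\le N_{r-\ell}(f).\tag{2.4}$$

The next lemma is essentially known [DP2, Zh, MZ]. We include a proof.

**Lemma 6.** Let $F=I_q(f)$ with $q\ge1$. Then $F\in L^4$ if and only if all $N_j(f)$ are finite. In that case $\rho\asymp\sum_{j=1}^qN_j(f)$, and
$$q\,m_4=3E[F^2\Gamma(F)]-\tfrac12\rho,\qquad \Gamma(F)=\sum_{k=0}^{2q-1}\Big(q-\frac k2\Big)J_k(F^2).\tag{2.5}$$

*Proof.* Let $F\in L^4$. Apply (2.1) with $U=F$ and $A=\int_0^F3\min(x^2,n)\,dx$. Monotone convergence gives $qm_4=\mathbb M[\nabla F\,\nabla(F^3)]$. Since
$$a^2+ab+b^2=\tfrac32(a^2+b^2)-\tfrac12(a-b)^2\ge\tfrac14(a-b)^2,$$
we obtain $\rho\le4qm_4$ and the first identity in (2.5).

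Apply this inequality successively to $D^j_{\mathbf z}F=\frac{q!}{(q-j)!}I_{q-j}(f(\mathbf z,\cdot))$. With Jensen's inequality, this gives
$$N_j(f)\le C\int E(D^j_{\mathbf z}F)^4\mu^j(d\mathbf z)\le C\rho\qquad(1\le j\le q).$$

Conversely, if all $N_j(f)$ are finite, (2.3) and (2.4) give $m_4\le C\sum_{j=0}^qN_j(f)$. Applying this to $D_zF$ and integrating in $z$ gives $\rho\le C\sum_{j=1}^qN_j(f)$.

Finally, let $A$ be a bounded function of the restriction of $\eta$ to a set of finite measure. Then $A$ and $FA$ lie in $\operatorname{dom}D$, and (2.1)–(2.3) give
$$qE[F^2A]=\mathbb M\big[\bar A(\nabla F)^2+\tfrac12\nabla(F^2)\nabla A\big]=E[A\Gamma(F)]+\sum_{k\le2q}\tfrac k2E[AJ_k(F^2)].$$
Such $A$ separate integrable functionals, so the second identity follows. ∎

### The defect $R$

For $F=I_q(f)\in L^4$, put
$$T=\frac{F+\nu}2,\qquad R=\frac{\Gamma(T)}q-T .$$
By (2.5),
$$4R=\sum_{k=0}^{2q-1}\Big(1-\frac k{2q}\Big)J_k(F^2-4F-2\nu),\qquad 4ER=m_2-2\nu,\qquad 8E[FR]=m_3-4m_2.\tag{2.6}$$

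We need to compare symmetrized and unsymmetrized contractions, in the spirit of [NP1]. For $a+b+c=q$, let
$$\tau(a,b,c)=\int f(x,y,z)f(x,y',z')f(x',y,z')f(x',y',z),$$
where the blocks $x,x'$ have $a$ variables, $y,y'$ have $b$, and $z,z'$ have $c$. Integrating $y,y'$ first shows that $|\tau(a,b,c)|\le\|f\otimes_bf\|^2$. Also,
$$\tau(q-s,s,0)=\tau(q-s,0,s)=\|f\otimes_sf\|^2=\|f\otimes_{q-s}f\|^2.$$
Expanding the symmetrization gives, for $1\le s\le q$,
$$\binom{2s}s\|f\tilde\otimes_{q-s}f\|^2=\sum_{i=0}^s\binom si^2\tau(q-s,i,s-i)=2\|f\otimes_sf\|^2+O\Big(\sum_{0<i<s}\|f\otimes_if\|^2\Big).\tag{2.7}$$

**Lemma 7.** Each of the three quantities in (1.2) is $\asymp\operatorname{Var}R+\rho$.

*Proof.* Let $Y=F^2-4F$ and $\Sigma=\sum_{0<k<2q}E(J_kY)^2$. By (2.5) and (2.6),
$$\operatorname{Var}R\asymp\Sigma\asymp\operatorname{Cov}(Y,4R)=\frac\Delta3+\frac\rho{6q}.$$
This settles the first quantity.

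The terms of (2.3) with $\ell<r$ have $L^2$ norm $O(\sqrt\rho)$, by (2.4) and Lemma 6. The other contributions to $J_kY$, $0<k<2q$, lie in distinct chaoses. They are non-zero multiples of $I_{2q-2s}(f\tilde\otimes_sf)$, for $0<s<q$ and $s\neq q/2$, and of $I_q(f\tilde\otimes_{q/2}f-c_qf)$. For odd $q$ the last one is replaced by $I_q(f)$.

Hence $\Sigma+\rho\asymp\varepsilon^2$, provided that $\otimes_s$ is replaced by $\tilde\otimes_s$ in the definition of $\varepsilon$. Induction on $s<q/2$ in (2.7) shows that this replacement changes $\varepsilon$ by a bounded factor.

For the third quantity, apply (2.3) to $(D_zF)^2$ and integrate in $z$. This is justified by integrating first over sets of finite measure and then using (2.4) and dominated convergence. We get
$$q^{-1}\|DF\|^2=\sum_{s=1}^q\frac sq\,s!\binom qs^2I_{2q-2s}(f\otimes_sf)+O_{L^2}(\sqrt\rho).$$
By (2.3) and (2.5), $\Gamma(F)/q$ has the same expansion. ∎

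## 3. Proof of Theorem 2

Assume $\Theta\le1$. Then $\|f\|\le C$ and $\varepsilon^2\le C\Theta$. If $\Theta$ is small, $\|f\|$ is bounded below while $\varepsilon$ is small. Hence $q=2p$ is even.

Put $\omega=q!/(2\,p!)$, so that
$$\omega c_q=2\Big/\binom qp,\qquad \omega^3c_q=q!/2.\tag{3.1}$$
Let $P$ be the self-adjoint Hilbert–Schmidt operator on $L^2(\mu^p)$ with kernel $\omega f$.

**Step 1: $\|P^2-P\|_{\mathfrak S_4}\le C\varepsilon$,** where $\mathfrak S_4$ is the Schatten 4-norm.

The kernel $f\tilde\otimes_pf$ is an average over the $\binom qp$ ways of dividing its variables between the two factors. Two of these give the operator square. By (3.1), the operator with kernel $(\omega/c_q)(f\tilde\otimes_pf-c_qf)$ therefore equals $P^2-P$ plus a linear combination of operators with kernels
$$K(x,y;x',y')=\int f(x,x',w)f(y,y',w)\,dw.$$
This holds up to permutations of the row variables and of the column variables. Here $x,y'$ have $i$ variables and $y,x'$ have $p-i$, with $0<i<p$.

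The $\mathfrak S_4$ norm is at most the Hilbert–Schmidt norm, so it suffices to show $\|K\|_{\mathfrak S_4}\le\varepsilon$. We have
$$\operatorname{tr}(KK^*)^2=\int\prod_{a,b\in\{1,2\}}f(x_a,x'_b,w_{ab})\,f(y_a,y'_b,w_{ab}).$$
Recall the generalized Cauchy–Schwarz inequality: if every variable occurs in exactly two factors, then $\int\prod_j|g_j|\le\prod_j\|g_j\|$. (Apply Cauchy–Schwarz one variable at a time.) In particular, the integral above converges absolutely.

Integrating $x_1,x_2,y_1,y_2$ first leaves two copies of $f\otimes_if$ and two of $f\otimes_{p-i}f$. Every remaining variable occurs in exactly two of these four factors. Hence $\operatorname{tr}(KK^*)^2\le\varepsilon^4$.

**Step 2: traces.** Let $\lambda_i$ be the eigenvalues of $P$, and let $\lambda_1,\dots,\lambda_n$ be those exceeding $1/2$. We know that
$$\sum_i\lambda_i^2\le C,\qquad \sum_i\lambda_i^4(1-\lambda_i)^4\le C\varepsilon^4.$$
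Thus $n\le C$ and $\lambda_i=1+O(\varepsilon)$ for $i\le n$. Also $\sum_{i>n}\lambda_i^4\le C\varepsilon^4$, so $\sum_{i>n}|\lambda_i|^3\le C\varepsilon^2$ by Cauchy–Schwarz. With $\sigma=\sum_{i\le n}(\lambda_i-1)=O(\varepsilon)$, we get
$$\operatorname{tr}P^3=n+3\sigma+O(\varepsilon^2),\qquad \operatorname{tr}P^4=n+4\sigma+O(\varepsilon^2).$$

Expand $\|f\tilde\otimes_pf-c_qf\|^2\le\varepsilon^2$, use (2.7) with $s=p$, and multiply by $\omega^3/c_q$. By (3.1), this gives $\operatorname{tr}P^4-2\operatorname{tr}P^3+m_2/2=O(\varepsilon^2)$. Therefore
$$m_2=2n+4\sigma+O(\varepsilon^2).\tag{3.2}$$
In particular $|\nu-n|\le C\sqrt\Theta$. If $c_0$ is small enough, this forces $\nu=n$. Then (3.2) improves the bound on $\sigma$ to $\sigma=O(\Theta)$.

**Step 3: the third moment.** By (2.3), $m_3$ equals $8\operatorname{tr}P^3$ plus a linear combination of the numbers $\langle f\star_{q-\ell}^\ell f,f\rangle$ with $0\le\ell<p$. We claim that each of these is $O(\varepsilon^2)$.

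Replacing the last $f$ by $c_q^{-1}f\tilde\otimes_pf$ costs $O(\varepsilon^2)$. The inner product $\langle f\star_{q-\ell}^\ell f,f\tilde\otimes_pf\rangle$ is an average of integrals
$$\int f(z_1,z_2,x_1,x_2,w)\,f(z_1,z_2,y_1,y_2,w)\,f(z_1,x_1,y_1,v)\,f(z_2,x_2,y_2,v).$$
The block lengths satisfy
$$|x_1|+|x_2|=|y_1|+|y_2|=|w|=\ell,\qquad |z_i|+|x_i|+|y_i|=|v|=p.$$
Integrate $x_1$ in the product of the first and third factors, and $y_2$ in the product of the other two. Cauchy–Schwarz bounds the integral by
$$\big\|f\star_{|z_1|+|x_1|}^{|x_1|}f\big\|\ \big\|f\star_{|z_2|+|y_2|}^{|y_2|}f\big\|,$$
and (2.4) gives absolute convergence.

If $|z_1|>0$, the first norm is at most $\varepsilon$. If $|z_1|=0$, then $|x_1|+|y_1|=p$ with both summands less than $p$. So $0<|x_1|<p$, and the norm is again at most $\varepsilon$. The second norm is treated in the same way. This proves the claim, and
$$m_3=8\nu+24\sigma+O(\varepsilon^2)=8\nu+O(\Theta).$$

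**Step 4: the variables $X_i$.** Let $e_1,\dots,e_\nu$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_\nu$. A unit vector $e$ in their span can be written as $e=Pe'$ with $\|e'\|\le2$. Hence $e$ is symmetric, and Cauchy–Schwarz gives
$$N_j(e)\le CN_j(f)\le C\varepsilon^2\quad(1\le j\le p),\qquad \|e\otimes_se\|\le C\|f\otimes_sf\|\le C\varepsilon\quad(0<s<p).$$
By Lemma 6, $X(e)=I_p(e)/\sqrt{p!}$ lies in $L^4$ and $\rho(X(e))\le C\varepsilon^2$. By (2.3), and by (2.7) applied to $e$,
$$EX(e)^4=1+\binom qp\|e\tilde\otimes_0e\|^2+O(\varepsilon^2)=3+O(\varepsilon^2).$$

Put $X_i=X(e_i)$. Taking $e=e_i$ and $e=(e_i\pm e_j)/\sqrt2$ gives $E[X_i^2X_j^2]=1+2\delta_{ij}+O(\varepsilon^2)$. Also $E[FX_i^2]=\frac{q!}{p!}\langle f,e_i\otimes e_i\rangle=2\lambda_i$. Hence, by (3.2),
$$E\Big(F-\sum_i(X_i^2-1)\Big)^2=m_2-4(\nu+\sigma)+2\nu+O(\varepsilon^2)=O(\varepsilon^2).\qquad∎$$

## 4. The Laguerre equation on the whole line

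Let $\mathcal Lu=yu''+(\alpha-y)u'$. Integration by parts gives $E\mathcal Lu(\gamma)=0$ for $u\in C^2(\mathbb R)$ with polynomially bounded $u''$. Put
$$\|w\|_{(s)}=\sup_{y\ne0}\frac{|w(y)|}{(1+|y|)^s},\qquad [v]_s=\|v\|_{(s)}+\|yv'\|_{(s)}.$$
The second norm is used for continuous $v$ that are $C^1$ away from 0.

**Lemma 8.** Let $a,b>0$ and $s\ge0$, and let $w$ be continuous with $\|w\|_{(s)}\le1$. There is $v\in C^1(\mathbb R)\cap C^2(\mathbb R\setminus\{0\})$ such that
$$yv''+(b-y)v'-av=w\quad(y\ne0),\qquad \|v\|_{(s)}+\|v'\|_{(s-1)}+\|yv''\|_{(s)}\le C_{a,b,s}.$$

*Proof.* Use the integrating factor $|y|^be^{-y}$. For functions that are $C^1$ up to 0, the equation on either half-line is equivalent to
$$v'(y)=\int_0^1t^{b-1}e^{y(1-t)}(av+w)(ty)\,dt.\tag{4.1}$$
By Picard iteration, this Volterra equation has a unique solution on $\mathbb R$ for each value of $v(0)$.

*The half-line $y\ge0$.* Kummer's function $\Phi={}_1F_1(a;b;\cdot)$ is an entire solution of the homogeneous equation. It satisfies $\Phi(y)\asymp e^y(1+y)^{a-b}$ on $[0,\infty)$. Reduction of order gives the solution
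$$v(y)=-\Phi(y)\int_y^\infty\frac{e^x}{x^b\Phi(x)^2}\int_0^xt^{b-1}e^{-t}\Phi(t)w(t)\,dt\,dx,$$
which is $C^1$ on $[0,\infty)$. The inner integral is $O(x^b(1+x)^{a-b+s})$. Hence $|v(y)|\le C(1+y)^s$.

On $[0,1]$, (4.1) bounds $v'$. The function $y^be^{-y}v'$ has an integrable derivative, so it has a limit at infinity. This limit is 0 because $v$ grows polynomially. So for $y\ge1$,
$$v'(y)=-\int_1^\infty t^{b-1}e^{-y(t-1)}(av+w)(ty)\,dt=O(y^{s-1}).$$

*The half-line $y\le0$.* Extend $v$ by (4.1), with the same value $v(0)$. Then, for $x\ge0$,
$$|v'(-x)|\le\frac C{1+x}\Big(\sup_{[-x,0]}|v|+(1+x)^s\Big).\tag{4.2}$$
Gronwall's inequality gives $|v(y)|\le C(1+|y|)^{s'}$ for some $s'\ge s$ depending only on $a,b,s$.

The function $z=v-v'$ satisfies $yz'+az=(b-a)v'-w$ and is bounded near 0. Hence
$$v(y)=v'(y)+\int_0^1t^{a-1}\big((b-a)v'-w\big)(ty)\,dt.$$
Together with (4.2), this improves $s'$ to $\max(s,s'-1)$. After finitely many steps $s'=s$, and (4.2) then bounds $v'$.

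On both half-lines, the equation itself gives the bound on $yv''$. ∎

**Lemma 9.** Let $s\ge0$ and $0\le\lambda<2$. The following hold with $C=C(\alpha,s,\lambda)$.

(i) If $h\in C^2$ and $\|h''\|_{(s)}\le1$, there is $\phi\in C^3$ such that $h-\mathcal L\phi$ is affine and $\|\phi''\|_{(s)}+[\phi''']_s\le C$.

(ii) If $g\in C^1$ and $|g(0)|+\|g'\|_{(s)}\le1$, there are $u\in C^2$ and constants $\beta_0,\beta_1$ such that
$$g=(\mathcal L+\lambda)u+\beta_0+\beta_1(y-\alpha),\qquad [u'']_s+|\beta_0|+|\beta_1|\le C.$$

*Proof.* Away from 0,
$$\big((\mathcal L+\lambda)u\big)^{(j)}=yu^{(j+2)}+(\alpha+j-y)u^{(j+1)}-(j-\lambda)u^{(j)}.$$
All primitives below are chosen to vanish at 0.

For (i), let $\phi''$ be given by Lemma 8 with $(a,b,w)=(2,\alpha+2,h'')$. Then $h-\mathcal L\phi$ is $C^1$ and its second derivative vanishes away from 0. So it is affine.

For (ii), let $u_0'$ be given by Lemma 8 with $(a,b,w)=(1,\alpha+1,g')$. Then $g-\mathcal Lu_0$ is constant and $[u_0'']_s\le C$. Next let $u_1''$ be given by Lemma 8 with $(a,b,w)=(2-\lambda,\alpha+2,-\lambda u_0'')$. Then $(\mathcal L+\lambda)u_1+\lambda u_0$ is affine and $[u_1'']_s\le C$. Take $u=u_0+u_1$. Evaluating at $y=0$ and $y=1$ bounds $\beta_0$ and $\beta_1$. ∎

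## 5. Proof of Theorem 1

Lemma 7 gives (1.2). If $\Theta>c_0$, both distance bounds follow from
$$d_2\le d_1\le\sqrt{2\nu+\Theta}+\sqrt{2\nu}.$$
So assume $\Theta\le c_0$. Then $ER^2\le C\Theta$, by (2.6) and Lemma 7.

Put $\xi=\nabla T$ and $S=\max(|T|,|T^*|)$, so that $|\xi|\le2S$. We use the convention $0/0=0$.

The operator $\mathcal L$ degenerates at 0. The next lemma uses Theorem 2 to show that the jumps of $T$ near 0 are small enough to compensate.

**Lemma 10.** We have $\mathbb M[\xi^4/S]\le C\Theta$. For every $U\in L^2$,
$$\mathbb M\big[|U||\xi|^3/S\big]\le C\sqrt\Theta\,\|U\|_2.$$

*Proof.* By Theorem 2, $2T=|X|^2+V$, where $X=(X_1,\dots,X_\nu)$ and $EV^2+\mathbb M[|\nabla X|^4]\le C\Theta$. The chaos expansion of $V$ stops at order $q$, so also $\mathbb M[(\nabla V)^2]\le qEV^2\le C\Theta$.

For the first claim it suffices, by symmetry, to integrate over $\{|T^*|\le|T|\}$, where $S=|T|$. We cover this set by three regions.

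- On $\{|T|\ge1\}$, the integral is at most $\rho$.

- On $\{|T|\le|R|+|V|\}$, use $\xi^4/S\le4|T|\xi^2$. By (2.2) and $\Gamma(T)=q(T+R)$, the integral is at most $8qE(|R|+|V|)^2\le C\Theta$.

- On $\{|R|+|V|<|T|<1\}$, we have $|X|^2\le3|T|$. Since $2\xi=2X\cdot\nabla X+|\nabla X|^2+\nabla V$,
$$\xi^2\le C\big(|T||\nabla X|^2+|\nabla X|^4+(\nabla V)^2\big).$$
Multiply by $\xi^2/|T|$, which is at most 4 here. This gives
$$\xi^4/S\le C\big(\xi^2|\nabla X|^2+|\nabla X|^4+(\nabla V)^2\big).$$
By Cauchy–Schwarz, the right side has integral $O(\Theta)$.

For the second claim, consider first $\{|T|\le|R|\}$. There we use $|\xi|^3/S\le2\xi^2$ and (2.2), which give the bound $4qE|UR|$. On $\{|T|>|R|\}$, Cauchy–Schwarz and (2.2) give the bound
$$E\Big[U^2\frac{\Gamma(T)}{|T|}\mathbf 1_{\{|T|>|R|\}}\Big]^{1/2}\,\mathbb M[\xi^4/S]^{1/2}\le\sqrt{2q}\,\|U\|_2\sqrt{C\Theta}.\qquad∎$$

Write $\operatorname{osc}v$ for the oscillation of $v$ on the segment between $T$ and $T^*$. Then
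$$\operatorname{osc}v\le4[v]_0\,|\xi|/S.\tag{5.1}$$
Indeed, if $|\xi|\le S/2$, the segment stays at distance at least $S/2$ from 0. Otherwise use $\operatorname{osc}v\le2\|v\|_\infty$.

For $\psi\in C^1$, and for $\psi\in C^2$ respectively, we have the trapezoid bounds
$$\big|\overline{\psi'(T)}\,\xi-\nabla\psi(T)\big|\le|\xi|\operatorname{osc}\psi',\qquad \big|\overline{\psi'(T)}\,\xi-\nabla\psi(T)\big|\le\xi^2\operatorname{osc}\psi''.\tag{5.2}$$
The second follows from the first by subtracting a quadratic polynomial from $\psi$. Using symmetry to gain an order in this way is familiar from exchangeable pairs; compare [FK].

The next lemma says that a function of $T$ is almost orthogonal to the chaoses of order below $2q$, except those of orders 0 and $q$. Resolvents of the one-dimensional generator are used for normal approximation on Gaussian chaos in [MPS], and a related operator argument appears in [AEK].

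**Lemma 11.** Let $g\in C^1$ with $|g(0)|+\|g'\|_\infty\le1$, and let $0\le k<2q$. There are $\beta_0,\beta_1=O(1)$ such that, for all $U\in\mathcal W_k$,
$$E[Ug(T)]=\beta_0EU+\tfrac12\beta_1E[UF]+O\big(\sqrt\Theta\,\|U\|_2\big).$$
For $k=0$ one can take $\beta_0=Eg(\gamma)$.

*Proof.* Take $u,\beta_0,\beta_1$ from Lemma 9(ii), with $s=0$ and $\lambda=k/q$. For $k=0$, the identity $E\mathcal Lu(\gamma)=0$ gives $\beta_0=Eg(\gamma)$. It remains to bound $E[U(\mathcal L+\lambda)u(T)]$. By density we may assume $U\in L^4$.

The function $u''$ is bounded, $T,U\in L^4$, and $\Gamma(T),\Gamma(U)\in L^2$ by (2.5). So (2.2) shows that $u(T)$ and $Uu'(T)$ lie in $\operatorname{dom}D$.

Now use $qT=\Gamma(T)-qR$ and (2.2), and apply (2.1) to $T-\alpha\in\mathcal W_q$ and to $U\in\mathcal W_k$. Writing $u^{(j)}$ for $u^{(j)}(T)$, we obtain
$$\begin{aligned}
qE[U(\mathcal L+\lambda)u]+qE[URu'']&=\mathbb M\big[\overline{Uu''}\,\xi^2-\xi\,\nabla(Uu')+\nabla U\,\nabla u\big]\\
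&=\mathbb M\Big[\bar U\xi\big(\overline{u''}\xi-\nabla u'\big)+\nabla U\big(\tfrac14\xi^2\nabla u''+\nabla u-\overline{u'}\xi\big)\Big].
\end{aligned}\tag{5.3}$$
By (5.1), (5.2) and symmetry, the last expression is bounded in absolute value by
$$C\,\mathbb M\big[|U||\xi|^3/S\big]+C\,\mathbb M\big[|\nabla U|\xi^2\big].$$
Lemma 10 handles the first term. The second is at most $C\sqrt{k\rho}\,\|U\|_2$, by Cauchy–Schwarz and (2.1). Finally, $|E[URu'']|\le C\|U\|_2\|R\|_2$. ∎

**The Wasserstein bound.** This is Lemma 11 with $k=0$ and $U=1$.

**The $d_2$ bound.** Let $\|h''\|_\infty\le1$, and take $\phi$ from Lemma 9(i) with $s=0$. Since $ET=E\gamma$, the affine part of $h$ cancels. The identity (5.3), with $u=\phi$, $U=1$ and $\lambda=0$, gives
$$Eh(T)-Eh(\gamma)=E\mathcal L\phi(T)=-E[R\phi''(T)]+\frac1q\mathbb M\Big[\xi\big(\overline{\phi''(T)}\,\xi-\nabla\phi'(T)\big)\Big].$$
Apply the second bound in (5.2) to $\psi=\phi'$, and (5.1) to $v=\phi'''$. The last term is then $O(\mathbb M[\xi^4/S])=O(\Theta)$.

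For the other term, apply Lemma 11 to a constant multiple of $g=\phi''$ and to each $U=J_kR$, $0\le k<2q$. This gives
$$|E[R\phi''(T)]|\le C\big(|ER|+|E[FR]|+\sqrt\Theta\,\|R\|_2\big).$$
The right side is $O(\Theta)$, by (2.6) and the estimate $m_3-8\nu=O(\Theta)$ of Theorem 2. Passing from $T$ to $F=2T-\nu$ only changes the constants. ∎

## 6. Proofs of Theorems 3 and 4

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$.

**Proof of Theorem 3(a).** Constants here depend only on $\nu$. Put $T=(H+\nu)/2$ and let $0<t\le1$.

Suppose first that $g\in C^1$, that $\|g'\|_\infty\le1$, and that $g$ is constant on $[-t,t]$. Let $v$ be given by Lemma 8 with $(a,b,w)=(1,\alpha+1,g')$ and $s=0$. Then
$$g-Eg(\gamma)=yv'+(\alpha-y)v,\qquad |v|+|v'|+|yv''|\le C.$$
On $[-t,t]$, uniqueness in (4.1) gives $v=v(0)\Phi$, so $|v''|\le C$ there. Thus $v'$ is Lipschitz with constant $C/t$.

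The integration by parts formula $E[Hv(T)]=E\langle Dv(T),-DL^{-1}H\rangle$ and Taylor's formula now yield
$$|Eg(T)-Eg(\gamma)|\le C(A_1+A_2/t).\tag{6.1}$$

For a general smooth 1-Lipschitz $g$, put
$$g_t=g-(g-g(0))\chi(\cdot/t),\qquad \psi_t=2t\,\chi(\cdot/(2t)).$$
Both functions are $C$-Lipschitz and constant on $[-t,t]$. Moreover, $|g-g_t|\le\psi_t$ and $E\psi_t(\gamma)\le Ct^{1+\alpha}$. Applying (6.1) to both gives
$$|Eg(T)-Eg(\gamma)|\le C\big(A_1+A_2/t+t^{1+\alpha}\big).$$
Choose $t=\min(1,A_2^{1/(2+\alpha)})$, or let $t\to0$ if $A_2=0$. ∎

**Proof of Theorem 3(b).** Put $F=J_qH$ and $W=\sum_{0<k<2q,\,k\ne q}J_kH$. Let $\|h'\|_\infty,\|h''\|_\infty\le1$. Then
$$|Eh(H)-Eh(F)|\le E|H-F-W|+\tfrac12EW^2+|E[Wh'(F)]|.$$
The last term is at most $C\sqrt{\Theta(F)}\,\|W\|_2$. This follows from Lemma 11 if $\Theta(F)\le c_0$, and from $|h'|\le1$ otherwise. Theorem 1 completes the proof. ∎

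**Proof of Theorem 4.** Realize the isonormal process over $L^2(\mu)$, put $\Gamma(F)=\|DF\|^2$, and define $T$ and $R$ as before. We use standard Gaussian Malliavin calculus [NP3].

The Gaussian product formula is (2.3) with only the terms $\ell=r$. By the chain rule, (2.5) holds with $\rho=0$. Omit the contractions with $\ell<r$ from the definition of $\varepsilon$. The proof of Lemma 7 then gives $ER^2\asymp\Delta\asymp\varepsilon^2$, and $ER=0$.

Steps 1 and 2 of Section 3 involve only the remaining contractions, and now $m_3=8\operatorname{tr}P^3$ exactly. Hence $|m_3-8\nu|\le C\Delta$ when $\Delta$ is small. By hypercontractivity $m_3$ is bounded, so this holds for all $\Delta$.

Let $u\in C^2$ have polynomially bounded $u''$. The chain rule turns the computation (5.3) into the exact identity
$$E[U(\mathcal L+k/q)u(T)]=-E[URu''(T)]\qquad(U\in\mathcal W_k).$$

Now let $\|h''\|_{(3)}\le1$. Take $\phi$ from Lemma 9(i) with $s=3$. Take $u_k$ from Lemma 9(ii) with $g=\phi''$, $\lambda=k/q$ and $s=3$. Using the exact identity twice,
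$$Eh(T)-Eh(\gamma)=-E[R\phi''(T)]=\sum_{k=1}^{2q-1}E\big[(J_kR)\,R\,u_k''(T)\big]+O\big(|E[FR]|\big).$$
Hölder's inequality and hypercontractivity give
$$|Eh(T)-Eh(\gamma)|\le C\Delta\,\|h''\|_{(3)}.\tag{6.2}$$
This contains the upper bound.

For the lower bound, let $\pi(y)=(2y-\nu)^4-12(2y-\nu)^3$. Then $E\pi(T)-E\pi(\gamma)=\Delta$. For $K\ge1$, the function $\pi_K=\pi\,\chi(\cdot/K)$ is smooth with compact support, and $\|(\pi-\pi_K)''\|_{(3)}\le C/K$. By (6.2),
$$\Delta\le C_K\,d_3(F,G_\nu)+C\Delta/K.$$
Choose $K\ge 2C$. ∎

## 7. Proof of Proposition 5

**(a)** Let $Y_{ij}$, for $i\le\nu$ and $j\le n$, be products of $q/2$ compensated Poisson counts. All the counts are taken over disjoint sets of measure 1. Then
$$Z=\frac1{\sqrt{n(n-1)}}\sum_{i\le\nu}\sum_{j\ne l}Y_{ij}Y_{il}$$
lies in $\mathcal W_q$, has variance $2\nu$, and satisfies $\rho(Z)=O(1/n)$. It is bounded in every $L^r$. By the central limit theorem and the law of large numbers, its moments therefore converge to those of $G_\nu$.

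For small $t>0$, choose such a variable $Z_t$ with $\Theta(Z_t)\le t^2$. By Theorems 1 and 2, its first four moments are within $O(t^2)$ of those of $G_\nu$. The same holds, locally uniformly, for its characteristic function.

Let $W_t\in\mathcal W_q$ be the product of $q$ compensated counts over further disjoint sets of measure $t^{1/q}$. Then
$$EW_t^2=EW_t^3=t,\qquad EW_t^4\sim t,\qquad \rho(W_t)\sim qt.$$
The probability measure $t^{-1}w^2\,\mathbb P(W_t\in dw)$ has mean 1 and variance tending to 0. Hence $Ee^{ixW_t}=1+t(e^{ix}-1-ix)+o(t)$.

Fix $x>0$ and put
$$F_t=\theta Z_t+xW_t,\qquad \theta=\big(1-tx^2/(2\nu)\big)^{1/2}.$$
Then $EF_t^2=2\nu$. Both $\Delta$ and $\rho$ are additive over these two summands, and $\Delta(\theta G_\nu)=48\nu\theta^2(1-\theta)^2=o(t)$. Therefore
$$\Delta(F_t)=t(x^4-12x^3+24x^2)+o(t),\qquad \rho(F_t)=qtx^4+o(t).$$

From $Ee^{i\theta G_\nu}=e^{-i\nu\theta}(1-2i\theta)^{-\nu/2}$ we obtain
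$$\frac{Ee^{iF_t}}{Ee^{iG_\nu}}=1+tB(x)+o(t),\qquad B(x)=e^{ix}-1-ix+\frac{x^2}{2(1-2i)}.$$
Testing with sine and cosine gives
$$\liminf_{t\to0}\ t^{-1}d_3(F_t,G_\nu)\ge c\,|\operatorname{Im}B(x)|=c\,|\sin x-x+x^2/5|,$$
with $c$ independent of $x$.

At $x=6-2\sqrt3$ we have $\Delta(F_t)=o(t)$, while $\sin x-x+x^2/5<0$. This excludes the first bound. The second bound would imply $|\sin x-x+x^2/5|\le Cx^4$ for all $x>0$, which fails as $x\to0$.

**(b)** Let $N=\eta(B)$ with $\mu(B)=n\in\mathbb N$, and put
$$F_n=I_2(n^{-1}\mathbf 1_{B\times B})=\frac{(N-n)^2-N}n.$$
Then $EF_n^2=2$ and $\varepsilon^2=1/n$, so $\Theta\asymp1/n$.

The variable $F_n+1$ takes values in $\Lambda_n=\{k(k-1)/n:k\in\mathbb Z\}$. This set has $O(\sqrt n)$ points in $[0,1]$, where the density of $G_1+1$ is bounded below. The test function $x\mapsto\operatorname{dist}(x+1,\Lambda_n)$ therefore gives $d_1(F_n,G_1)\ge c/\sqrt n$. ∎
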